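\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{S^{n-1}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The $L_p$ Dual Minkowski Problem for Negative Indices\\ and the Exact Range of the Hemisphere Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao proved that, for $q<0$, a measure on the sphere is the $q$-th dual curvature measure of a convex body if and only if it is not concentrated on a closed hemisphere, and that the body is unique. We determine all pairs of real numbers $(p,q)$ for which this theorem holds for the $(p,q)$-th dual curvature measures of Lutwak, Yang \& Zhang: it holds exactly when $p>q$. In particular, the $L_p$ dual Minkowski problem is solved for arbitrary measures when $q<p<0$. The critical case $p=q<0$ is also solved. When $p<q<0$, even a positive real analytic density may admit no solution.
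\end{abstract}

\section{Introduction}

The dual quermassintegrals of a convex body, that is, the moments of its radial function, are the basic invariants of the dual Brunn-Minkowski theory. By differentiating them, Huang, Lutwak, Yang \& Zhang (Huang-LYZ) \cite{HLYZ} found the dual curvature measures. LYZ \cite{LYZ} then placed these in a two-parameter family, which we now recall.

Let $n\ge2$, and let $\Ko$ be the class of convex bodies in $\R^n$ having the origin as an interior point. Write $h_K$, $\rho_K$ and $\alpha_K$ for the support function, the radial function and the radial Gauss map of $K\in\Ko$. Fix a star body $Q$ with positive continuous radial function, and for $q\in\R$ put
\[
d\sigma(u)=\tfrac1n\rho_Q^{\,n-q}(u)\,du .
\]
For $p\in\R$, the \emph{$(p,q)$-th dual curvature measure} of $K$ is given on Borel sets $\eta\subset\sn$ by
\begin{equation}\label{eq:def}
\Ct_{p,q}(K,\eta)=\int_{\alpha_K^{-1}(\eta)}h_K(\alpha_K(u))^{-p}\rho_K^q(u)\,d\sigma(u).
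\end{equation}
When $Q$ is the unit ball, $p=0$ gives the dual curvature measures. Up to a constant, $q=n$ gives the $L_p$ surface area measures, and $q=0$ gives the $L_p$ integral curvatures of the polar body. All our results hold for every $Q$.

\medskip
\textbf{The $L_p$ dual Minkowski problem} \cite{LYZ}: \textit{Given $p,q\in\R$, characterize the finite Borel measures $\mu$ on $\sn$ for which $\mu=\Ct_{p,q}(K,\cdot)$ has a solution $K\in\Ko$.}
\medskip

It is always necessary that $\mu$ give positive mass to every open hemisphere. We call this the \emph{hemisphere condition}. Zhao \cite{Zhao} proved that for $p=0$, $q<0$ and $Q$ the unit ball, it is also sufficient, and the solution is unique. The purpose of this paper is to find the whole range of indices in which Zhao's theorem holds. The main theorems are the following.

\begin{thm}[Existence and uniqueness for $p>q$]\label{thm:A}
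Suppose $p>q$ and $\mu$ is a finite Borel measure on $\sn$. There exists $K\in\Ko$ with $\mu=\Ct_{p,q}(K,\cdot)$ if and only if $\mu$ satisfies the hemisphere condition. The body $K$ is unique.
\end{thm}

\begin{thm}[Non-existence for $p\le q$]\label{thm:B}
Suppose $p\le q$. There is a finite Borel measure $\mu$ that satisfies the hemisphere condition and is not equal to $\Ct_{p,q}(K,\cdot)$ for any $K\in\Ko$. If $q\neq0$, it can be chosen to have a $C^\infty$ density. If $p<q<0$, one may take
\[
d\mu(v)=e^{Nv_n}\,dv
\]
with any sufficiently large $N$, where $v_n$ is the last coordinate of $v$.
\end{thm}

Thus, in every dimension, \emph{the hemisphere condition characterizes the $(p,q)$-th dual curvature measures if and only if $p>q$}.

For negative indices we also find the condition that takes its place on the critical line. Let $\mathcal L$ be the class of compact convex sets $L\ne\{o\}$ that contain the origin $o$. For $q<0$ and $L\in\mathcal L$, put
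\[
\Lambda_\mu(L)=\int_{\sn}\rho_L^{-q}\,d\mu\Big/\int_{\sn}h_L^{-q}\,d\sigma .
\]

\begin{thm}[Existence and uniqueness for $p=q<0$]\label{thm:C}
Suppose $q<0$ and $\mu$ is a finite Borel measure on $\sn$. There exists $K\in\Ko$ with $\mu=\Ct_{q,q}(K,\cdot)$ if and only if
\begin{equation}\label{eq:crit}
\sup_{L\in\mathcal L}\Lambda_\mu(L)=1\qquad\text{and}\qquad \Lambda_\mu(L)<1\ \text{ for all }L\in\mathcal L\setminus\Ko .
\end{equation}
The body $K$ is unique up to dilation.
\end{thm}

The first condition in \eqref{eq:crit} only normalizes $\mu$. The second formally turns into Aleksandrov's inequalities \cite{Alek} as $q\to0$. Corollary \ref{cor:crit} verifies it for all densities that are bounded away from zero.

Parts of Theorem \ref{thm:A} are known, mostly for $Q$ the unit ball. The case $p=0$ is Zhao's theorem, which was extended to general $Q$ by Li, Liu \& Lu \cite{LLL}. For existence when $p>0$, see Huang-LYZ \cite{HLYZ2}, Huang \& Zhao \cite{HZ}, B\"or\"oczky \& Fodor \cite{BF}, Chen \& Li \cite{CL}, and Lu \& Pu \cite{LP}. Smooth positive densities with $p>q$ were treated in \cite{HZ}. For uniqueness when $p>q$, see LYZ \cite{LYZ}, Wang \& Zhou \cite{WZ}, and Xi \& Zhang \cite{XZ}. When both indices are negative, the existence theorems for measures that we know of assume symmetry. Huang \& Zhao \cite{HZ} treated even measures vanishing on great subspheres, and Mui \cite{Mui2} treated even measures when $-1<p<0$ and $q<1+p$; in both cases $p\ne q$. See B\"or\"oczky, Kov\'acs, Mui \& Zhang \cite{BKMZ} for an overview. The new part of Theorem \ref{thm:A} is existence for arbitrary measures when $q<p<0$, although one short proof covers all $p>q$.

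Earlier non-existence results concern special ranges of indices. For $q=n$, see Hug-LYZ \cite{Hug}, Chou \& Wang \cite{CW}, B\"or\"oczky \& Heged\H{u}s \cite{BH}, and Shan \cite{Shan}. Du, Liu \& Lu \cite{DLL} found an obstruction for $q>1$ and $p\le-\max\{q,(n-1)q/(q-1)\}$. Theorem \ref{thm:B} covers the entire half-plane. It includes the ranges in which the hemisphere condition does suffice for \emph{even} measures, such as $p=0<q\le1$ \cite{HLYZ} and $-1<p<0=q$ \cite{Mui1}. It also shows that the symmetry assumption of \cite{HZ} cannot be removed when $p<q<0$.

We do not characterize the measures $\Ct_{p,q}(K,\cdot)$ for $p<q$. Moreover, Theorem \ref{thm:B} concerns the problem as posed, in $\Ko$. It does not exclude generalized solutions with the origin on the boundary, such as those of \cite{BF,CL} for $0<p<q$.

The existence proof uses the variational method of \cite{HLYZ}, together with two spherical obstacles. The uniqueness proof adapts the comparison of radial Gauss images in \cite{Zhao}. Non-existence for $p<q<0$ comes from a necessary condition of a different kind: a $(p,q)$-th dual curvature measure cannot satisfy a Poincar\'e inequality with too small a constant (Lemma \ref{lem:obstruction}). For $q>0$ we use an integration by parts of Kazdan-Warner type, in the spirit of \cite{CW}, and De Giorgi's iteration. The case $q=0$ needs separate constructions.

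\section{Preliminaries}

\subsection{Basics regarding convex bodies}

Our reference for standard facts is Schneider \cite{Sch}. We write $B$ for the unit ball, $e_1,\dots,e_n$ for the standard basis, $\nabla$ for the gradient on $\sn$, and $|\mu|$ for the total mass of $\mu$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $n,p,q,Q$ and on data that have been fixed, but never on a parameter that is being sent to $0$ or $\infty$.

For a compact convex set $K\ni o$,
\[
h_K(y)=\max_{x\in K}x\cdot y\quad(y\in\R^n),\qquad \rho_K(u)=\max\{t\ge0:tu\in K\}\quad(u\in\sn).
\]
If $K\in\Ko$, the two functions have the same minimum and the same maximum on $\sn$, and the polar body satisfies $h_{K^*}=1/\rho_K$ and $\rho_{K^*}=1/h_K$.

A convex body $K$ has a unique outer unit normal $\nu_K(x)$ at $\Hn$-almost every $x\in\partial K$. The surface area measure $S(K,\cdot)$ is the image of $\Hn$ under $\nu_K$. For $K\in\Ko$, the radial Gauss map $\alpha_K(u)=\nu_K(\rho_K(u)u)$ is defined almost everywhere, and
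\begin{equation}\label{eq:cos}
0<h_K(\alpha_K(u))=\rho_K(u)\,u\cdot\alpha_K(u)\le\rho_K(u).
\end{equation}
Under the substitution $x=\rho_K(u)u$,
\begin{equation}\label{eq:subst}
du=|x|^{-n}\,x\cdot\nu_K(x)\,d\Hn(x).
\end{equation}
If $h_K$ is differentiable at $v=\nu_K(x)$, then
\begin{equation}\label{eq:grad}
x=h_K(v)v+\nabla h_K(v).
\end{equation}
Monotonicity of surface area gives $\Hn(\partial K\cap tB)\le Ct^{n-1}$ for every convex body $K$. Summing over dyadic shells, we get for $s,t>0$
\begin{equation}\label{eq:area}
\int_{\partial K\cap\{|x|\le t\}}|x|^{1-n+s}d\Hn\le C_st^{s},\qquad
\int_{\partial K\cap\{|x|\ge t\}}|x|^{1-n-s}d\Hn\le C_st^{-s}.
\end{equation}

For $K\in\Ko$ and $g\in C(\sn)$, consider the Wulff shapes
\begin{equation}\label{eq:wulff}
K_t=\{x:x\cdot v\le h_K(v)e^{tg(v)}\text{ for all }v\in\sn\}.
\end{equation}
Clearly $h_{K_t}\le h_Ke^{tg}$ and $|\log\rho_{K_t}-\log\rho_K|\le|t|\max|g|$. As shown in \cite[Section 4]{HLYZ}, for almost every $u$,
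\begin{equation}\label{eq:var}
\frac{d}{dt}\log\rho_{K_t}(u)\Big|_{t=0}=g(\alpha_K(u)).
\end{equation}
Indeed, $1/\rho_{K_t}(u)=\max_v e^{-tg(v)}u\cdot v/h_K(v)$, and at $t=0$ the only maximizer is $\alpha_K(u)$.

\subsection{$L_p$ dual curvature measures}

By \eqref{eq:def}, the equation $\mu=\Ct_{p,q}(K,\cdot)$ means that
\begin{equation}\label{eq:eq}
\int_{\sn}g\,h_K^p\,d\mu=\int_{\sn}g(\alpha_K(u))\rho_K^q(u)\,d\sigma(u)
\end{equation}
for all continuous, or equivalently all bounded Borel, functions $g$. For any convex body $K$, define a measure on $\partial K\setminus\{o\}$ by
\[
dm_K(x)=\tfrac1n\rho_Q(x/|x|)^{n-q}|x|^{q-n}d\Hn(x).
\]
For $K\in\Ko$, \eqref{eq:subst} gives
\begin{equation}\label{eq:bdry}
\int_{\sn}g\,d\Ct_{p,q}(K,\cdot)=\int_{\partial K}g(\nu_K)\,(x\cdot\nu_K)^{1-p}\,dm_K .
\end{equation}
So $\Ct_{p,q}(K,\cdot)$ and $S(K,\cdot)$ have the same null sets. This has two consequences. First, the hemisphere condition is necessary. Second, if $\Ct_{p,q}(K,\cdot)$ is absolutely continuous, then \eqref{eq:grad} holds for almost every $x\in\partial K$.

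Finally, $\Ct_{p,q}(\lambda K,\cdot)=\lambda^{q-p}\Ct_{p,q}(K,\cdot)$. Hence, for $p\ne q$, multiplying $\mu$ by a positive constant does not affect solvability.

\section{The Optimization Problem}

For $s\in\R$, let $\phi_s(t)=\int_1^t\tau^{s-1}d\tau$. This is an increasing function of $t>0$, whatever the sign of $s$. Given a finite Borel measure $\mu$, define a continuous functional on $\Ko$ by
\[
\Phi(K)=\int_{\sn}\phi_p(h_K)\,d\mu-\int_{\sn}\phi_q(\rho_K)\,d\sigma .
\]

\textbf{The optimization problem:} for $0<r<R$,
\begin{equation}\label{eq:opt}
\inf\{\Phi(K):K\in\Ko,\ rB\subset K\subset RB\}.
\end{equation}

The infimum is attained, by Blaschke's selection theorem.

\begin{lem}\label{lem:EL}
If a minimizer $K$ of \eqref{eq:opt} satisfies $r<h_K<R$ on $\sn$, then $\mu=\Ct_{p,q}(K,\cdot)$.
\end{lem}

\begin{proof}
Let $g\in C(\sn)$. For small $|t|$, the body $K_t$ of \eqref{eq:wulff} lies between $rB$ and $RB$. Therefore
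\[
\int_{\sn}\phi_p(h_Ke^{tg})\,d\mu-\int_{\sn}\phi_q(\rho_{K_t})\,d\sigma\ge\Phi(K_t)\ge\Phi(K),
\]
with equality at $t=0$. By \eqref{eq:var} and dominated convergence, the left side is differentiable at $t=0$. The vanishing of its derivative is \eqref{eq:eq}.
\end{proof}

\section{Solving the Optimization Problem}

The next lemma shows that, for $p>q$, a minimizer touches neither obstacle.

\begin{lem}\label{lem:obstacle}
Suppose $p>q$ and $\mu$ satisfies the hemisphere condition. If $r$ is small enough and $R$ is large enough, then every minimizer $K$ of \eqref{eq:opt} satisfies $r<h_K<R$.
\end{lem}

\begin{proof}
The function $u\mapsto\int(u\cdot v)_+d\mu(v)$ is continuous and positive on $\sn$. Hence there is $\gamma\in(0,1)$ such that $\mu(\{v:u\cdot v\ge\gamma\})\ge\gamma$ for all $u\in\sn$. We may assume $4r\le\gamma R$.

Suppose $\max h_K=R$, so that $Ru_0\in K$ for some $u_0\in\sn$. The body $K'=K\cap\frac{\gamma R}2B$ is a competitor. We have $h_{K'}\le\min\{h_K,\gamma R/2\}$ and $\rho_{K'}=\min\{\rho_K,\gamma R/2\}$. Also $h_K(v)\ge\gamma R$ when $u_0\cdot v\ge\gamma$. Thus
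\[
\Phi(K)-\Phi(K')\ge\gamma\int_{\gamma R/2}^{\gamma R}t^{p-1}dt-|\sigma|\int_{\gamma R/2}^{R}t^{q-1}dt=cR^p-CR^q .
\]
This is positive for large $R$, a contradiction.

Suppose $h_K(v_0)=r$ for some $v_0\in\sn$. The body $K'=\conv(K\cup4rB)$ is a competitor. We have $h_{K'}=\max\{h_K,4r\}$ and $\rho_{K'}\ge\max\{\rho_K,4r\}$. Also $\rho_K(u)\le2r$ when $u\cdot v_0\ge1/2$. Thus
\[
\Phi(K)-\Phi(K')\ge c\int_{2r}^{4r}t^{q-1}dt-|\mu|\int_r^{4r}t^{p-1}dt=cr^q-Cr^p .
\]
This is positive for small $r$, again a contradiction.
\end{proof}

Lemmas \ref{lem:EL} and \ref{lem:obstacle} prove the existence part of Theorem \ref{thm:A}.

\section{Uniqueness}

The uniqueness part of Theorem \ref{thm:A} follows from a comparison principle.

\begin{thm}
Suppose $p>q$ and $K,L\in\Ko$. If $\Ct_{p,q}(K,\cdot)\le\Ct_{p,q}(L,\cdot)$, then $L\subset K$.
\end{thm}

\begin{proof}
Assume that $\lambda_0=\max h_L/h_K=\max\rho_L/\rho_K>1$. For $1<\lambda<\lambda_0$, consider the non-empty open sets
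\[
\eta=\{h_L>\lambda h_K\},\qquad\omega=\{\rho_L>\lambda\rho_K\}.
\]
If $v=\alpha_L(u)\in\eta$, then $\rho_L(u)u\cdot v=h_L(v)>\lambda h_K(v)\ge\lambda\rho_K(u)u\cdot v$, so $u\in\omega$. If $u\in\omega$ and $v=\alpha_K(u)$, then $h_L(v)\ge\rho_L(u)u\cdot v>\lambda h_K(v)$, so $v\in\eta$. By these two facts and \eqref{eq:eq},
\begin{align*}
\int_\omega\rho_K^q\,d\sigma
&\le\int_\eta h_K^p\,d\Ct_{p,q}(K,\cdot)
\le\max\{\lambda^{-p},\lambda_0^{-p}\}\int_\eta h_L^p\,d\Ct_{p,q}(L,\cdot)\\
&\le\max\{\lambda^{-p},\lambda_0^{-p}\}\int_\omega\rho_L^q\,d\sigma
\le\max\{\lambda^{-p},\lambda_0^{-p}\}\max\{\lambda^q,\lambda_0^q\}\int_\omega\rho_K^q\,d\sigma .
\end{align*}
Cancel the positive integral and let $\lambda\to\lambda_0$. This gives $1\le\lambda_0^{q-p}$, which is false.
\end{proof}

\section{The Critical Case}

In this section $p=q=-b$ with $b>0$, and $\mu$ is a non-zero finite Borel measure.

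\begin{lem}\label{lem:max}
The functional $\Lambda_\mu$ attains its supremum $\Lambda>0$ on $\mathcal L$. If $K\in\Ko$ and $K^*$ is a maximizer, then $\mu=\Lambda\Ct_{q,q}(K,\cdot)$.
\end{lem}

\begin{proof}
Since $\Lambda_\mu$ is dilation invariant, there is a maximizing sequence $L_i$ with $\max h_{L_i}=1$ that converges to some $L\in\mathcal L$. The denominators converge, and $\limsup\rho_{L_i}\le\rho_L$ pointwise. By Fatou's lemma applied to $1-\rho_{L_i}^b$, the set $L$ is a maximizer.

If $K^*$ is a maximizer and $K_t$ is as in \eqref{eq:wulff}, then
\[
\int_{\sn}(h_Ke^{tg})^q\,d\mu\le\int_{\sn}h_{K_t}^q\,d\mu\le\Lambda\int_{\sn}\rho_{K_t}^q\,d\sigma,
\]
with equality at $t=0$. Differentiating at $t=0$ by means of \eqref{eq:var} gives the claim.
\end{proof}

\begin{lem}\label{lem:ineq}
If $K\in\Ko$ and $\mu=\Ct_{q,q}(K,\cdot)$, then $\Lambda_\mu(L)\le1$ for all $L\in\mathcal L$. Equality holds exactly when $L$ is a dilate of $K^*$.
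\end{lem}

\begin{proof}
Write $v=\alpha_K(u)$. By \eqref{eq:def}, \eqref{eq:cos}, and the fact that $\rho_L(v)v\in L$,
\[
\int_{\sn}\rho_L^b\,d\mu=\int_{\sn}\big(\rho_L(v)\,u\cdot v\big)^b\,d\sigma(u)\le\int_{\sn}h_L^b\,d\sigma .
\]
Equality holds for $L=K^*$, by \eqref{eq:cos}. If it holds for $L$, then $\rho_L(v)v\cdot u=h_L(u)$ for almost every $u$. So the Euclidean gradient of $h_L$ at almost every $u$ is
\[
\rho_L(v)v=h_L(u)\,\frac{v}{u\cdot v}.
\]
The same is true with $K^*$ in place of $L$. Hence the Lipschitz function $h_L/h_{K^*}$ has zero gradient almost everywhere on $\sn$, and is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Lemma \ref{lem:ineq} gives necessity and uniqueness. If \eqref{eq:crit} holds, the maximizer from Lemma \ref{lem:max} belongs to $\Ko$, and its polar body is a solution.
\end{proof}

\begin{cor}\label{cor:crit}
Suppose $q<0$ and $d\mu=f\,dv$, where $f$ is integrable and $\inf f>0$. Then exactly one multiple of $\mu$ is of the form $\Ct_{q,q}(K,\cdot)$ with $K\in\Ko$.
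\end{cor}

\begin{proof}
By the two lemmas, it suffices to show that a maximizer $L$ of $\Lambda_\mu$ lies in $\Ko$. Assume not, and fix $L$. The set $A=\{\rho_L>0\}$ lies in a closed hemisphere, and it has positive Lebesgue measure because $\Lambda>0$. For small $\theta>0$, let $A_\theta$ be its closed geodesic $\theta$-neighborhood, and let $M=\conv(A_\theta\cup\{o\})$. Comparing $L$ with $\conv(L\cup\eps M)$ gives
\[
\eps^b\mu(A_\theta\setminus A)\le\Lambda\int_{\sn}(\eps^bh_M^b-h_L^b)_+\,d\sigma .
\]
Divide by $\eps^b$ and let $\eps\to0$. With $Z=\{h_L=0\}$, we get
\[
\mu(A_\theta\setminus A)\le\Lambda\int_Zh_M^b\,d\sigma .
\]
The left side is at least $c\theta$, by the spherical isoperimetric inequality. The set $Z$ consists of the points at distance at least $\pi/2$ from $A$. So for $u\in Z$ we have $h_M(u)\le\theta$, and $h_M(u)=0$ unless $u$ is within distance $\theta$ of $\sn\setminus Z$. As $Z$ is cut out by a convex cone, these points form a set of measure at most $C\theta$. Hence $c\theta\le C\theta^{1+b}$, which fails for small $\theta$.
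\end{proof}

\section{Non-existence}

This section proves Theorem \ref{thm:B}. The constructions for $p<q$ depend on the sign of $q$.

\subsection{Negative $q$}

\begin{lem}\label{lem:obstruction}
Suppose $p<q<0$ and $K\in\Ko$, and suppose $\mu=\Ct_{p,q}(K,\cdot)$ is an absolutely continuous probability measure. If
\begin{equation}\label{eq:poincare}
\int_{\sn}\Big|\psi-\int_{\sn}\psi\,d\mu\Big|\,d\mu\le\delta\int_{\sn}|\nabla\psi|\,d\mu
\end{equation}
for all Lipschitz functions $\psi$, then $\delta\ge\delta_0$, where $\delta_0>0$ depends only on $n,p,q,Q$.
\end{lem}

\begin{proof}
Assume that $\delta$ is small, and let $r=\min h_K$. By \eqref{eq:subst} and \eqref{eq:area}, for each $s>0$,
\begin{equation}\label{eq:Is}
\int_{\sn}\frac{\rho_K^{-s}(u)}{u\cdot\alpha_K(u)}\,d\sigma(u)\le C\int_{\partial K}|x|^{1-n-s}d\Hn\le C_sr^{-s}.
\end{equation}

We first show that $r\ge c$. Put $\psi=h_K^p$ and
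\[
V=\int_{\sn}\psi\,d\mu=\int_{\sn}\rho_K^q\,d\sigma .
\]
Since $\rho_K\le2r$ on a cap of fixed size, $V\ge cr^q$. By \eqref{eq:grad} and \eqref{eq:cos}, for almost every $u$ we have $|\nabla h_K|/h_K\le1/(u\cdot\alpha_K(u))$ at the point $\alpha_K(u)$. So \eqref{eq:eq} and \eqref{eq:Is} give
\[
\int_{\sn}|\nabla\psi|\,d\mu=|p|\int_{\sn}\frac{|\nabla h_K|}{h_K}h_K^p\,d\mu\le Cr^q\le CV .
\]
By \eqref{eq:poincare}, $\int|\psi-V|\,d\mu\le C\delta V\le V/4$. Where $\psi>2V$ we have $\psi\le2(\psi-V)$, so this set contributes at most $V/2$ to $\int\psi\,d\mu$. On the other hand, $\psi(\alpha_K(u))\le2V$ implies $\rho_K(u)\ge(2V)^{1/p}$, by \eqref{eq:cos}. Using \eqref{eq:eq} again,
\[
\frac V2\le\int_{\{\psi\le2V\}}h_K^p\,d\mu\le|\sigma|(2V)^{q/p}.
\]
Since $0<q/p<1$, it follows that $V\le C$. Hence $r\ge c$.

Next apply \eqref{eq:poincare} to the coordinate functions. If $z=\int v\,d\mu(v)$, then $\int|v-z|\,d\mu\le n\delta$. In particular $|e-z|\le n\delta$ for some $e\in\sn$. By Markov's inequality,
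\begin{equation}\label{eq:conc}
\mu(\{v:|v-e|>1/2\})\le4n\delta .
\end{equation}
Let $\Omega=\{u:u\cdot e\le-1/2\}$. Since $u\cdot\alpha_K(u)>0$, we have $|\alpha_K(u)-e|>1/2$ on $\Omega$. Put $s=1-q/p>0$, and let $G$ be the integrand on the left of \eqref{eq:Is}. By \eqref{eq:cos}, the integrand in \eqref{eq:def} equals $G^p$. Jensen's inequality, \eqref{eq:Is}, and $r\ge c$ now give
\[
\mu(\{v:|v-e|>1/2\})\ge\int_\Omega G^p\,d\sigma\ge\sigma(\Omega)^{1-p}\Big(\int_\Omega G\,d\sigma\Big)^{p}\ge c .
\]
This contradicts \eqref{eq:conc} when $\delta$ is small.
\end{proof}

\begin{lem}\label{lem:neg}
Suppose $p<q<0$. For all large $N$, the measure $e^{Nv_n}dv$ is not of the form $\Ct_{p,q}(K,\cdot)$ with $K\in\Ko$.
\end{lem}

\begin{proof}
Let $\mu$ be this measure normalized to have mass one, and let $\eps=N^{-1/2}$. By homogeneity and Lemma \ref{lem:obstruction}, it suffices to prove \eqref{eq:poincare} with $\delta=C\eps$.

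Let $\theta$ be the geodesic distance from $e_n$. In polar coordinates, $\mu$ has weight proportional to $g(\theta)=e^{N\cos\theta}\sin^{n-2}\theta$. For $\eps\le\theta\le\theta+t<\pi$,
\[
\cos\theta-\cos(\theta+t)\ge2\sin^2\frac t2\ge\frac{2t^2}{\pi^2},\qquad
\frac{\sin(\theta+t)}{\sin\theta}\le\frac{\theta+t}{\theta}\le1+\frac t\eps .
\]
Hence, for $\theta\ge\eps$,
\[
\int_\theta^\pi g\le g(\theta)\int_0^\infty(1+t/\eps)^{n-2}e^{-2t^2/(\pi\eps)^2}dt=C\eps\,g(\theta).
\]
Integrating along meridians and using Fubini's theorem, we obtain
\begin{equation}\label{eq:hardy}
\int|\varphi|\,d\mu\le C\eps\int|\nabla\varphi|\,d\mu
\end{equation}
for every Lipschitz $\varphi$ that vanishes on $\{\theta\le\eps\}$.

On the cap $\{\theta\le2\eps\}$, the density of $\mu$ varies by a factor of at most $e^2$. So the usual Poincar\'e inequality on this cap gives, for each Lipschitz $\psi$, a number $a$ with
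\[
\int_{\{\theta\le2\eps\}}|\psi-a|\,d\mu\le C\eps\int|\nabla\psi|\,d\mu .
\]
Apply \eqref{eq:hardy} to $\varphi=(\psi-a)\min\{1,(\theta/\eps-1)_+\}$. The gradient of the cutoff is at most $1/\eps$ and is supported in the cap. Therefore $\int|\psi-a|\,d\mu\le C\eps\int|\nabla\psi|\,d\mu$. Replacing $a$ by $\int\psi\,d\mu$ at most doubles the left side.
\end{proof}

\subsection{Positive $q$}

Let $z_0,\dots,z_n\in\sn$ be the vertices of a regular simplex. Then $z_i\cdot z_j=-1/n$ for $i\ne j$, and
\begin{equation}\label{eq:simplex}
\max_i x\cdot z_i\ge|x|/n\qquad\text{for all }x\in\R^n .
\end{equation}
Consider the disjoint caps $U_i=\{v\in\sn:|v-z_i|\le1/(2n)\}$. By \eqref{eq:simplex}, for each $u\in\sn$ there is an $i$ such that $u\cdot v\ge1/(2n)$ on $U_i$. So every measure that charges all the caps satisfies the hemisphere condition. Fix functions $f_i\in C^\infty(\sn)$ that are positive on the interior of $U_i$ and zero elsewhere.

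\begin{lem}\label{lem:fat}
Let $K$ be a convex body of diameter $D$ such that $S(K,\cdot)$ is concentrated on $U_0\cup\dots\cup U_n$. Then $K$ contains a ball of radius $cD$, and $S(K,U_i)\ge cD^{n-1}$ for each $i$.
\end{lem}

\begin{proof}
Let $S$ be the surface area of $K$. We have
\[
0=\int v\cdot z_i\,dS(K,v)\le S(K,U_i)-\frac{S-S(K,U_i)}{2n},
\]
so $S(K,U_i)\ge cS$. Therefore the projection of $K$ onto any hyperplane $u^\perp$ has area $\int(u\cdot v)_+dS(K,v)\ge cS$. Take $u$ in the direction of a diameter. The Steiner symmetral in this direction contains a double cone of total height $D$ over the projection, so $K$ has volume at least $cDS$. The volume is also at most $S$ times the inradius. Hence the inradius is at least $cD$, and $S\ge cD^{n-1}$.
\end{proof}

\begin{lem}\label{lem:pos1}
Suppose $q>0$ and $p<\min\{1,q\}$. There is an integer $k\ge2$ such that, for all small $\eps>0$, the measure
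\[
d\mu_\eps=\big(f_1+\eps f_0^k+\eps(f_2+\dots+f_n)\big)\,dv
\]
is not of the form $\Ct_{p,q}(K,\cdot)$ with $K\in\Ko$.
\end{lem}

\begin{proof}
Fix $s$ with $\max\{p,0\}<s<\min\{1,q\}$. Then fix $k$ so large that
\[
\beta:=(s-p)(1-1/k)>\max\{-p,0\}.
\]
Assume that solutions exist along a sequence $\eps\to0$. Rescale them to bodies $K_\eps\in\Ko$ of diameter $1$ with $\Ct_{p,q}(K_\eps,\cdot)=\lambda_\eps\mu_\eps$. By \eqref{eq:bdry} and \eqref{eq:area}, the total masses are bounded, so $\lambda_\eps\le C$. By Lemma \ref{lem:fat}, we may assume that $K_\eps$ converges to a convex body $K\ni o$. The measure $S(K,\cdot)$ is concentrated on the caps, by weak continuity.

Let $F(x,v)$ be continuous, with $|F(x,v)|\le C|x|^\tau$ for some $\tau>1-q$. Then
\begin{equation}\label{eq:conv}
\int_{\partial K_\eps}F(x,\nu_{K_\eps})\,dm_{K_\eps}\longrightarrow\int_{\partial K}F(x,\nu_K)\,dm_K .
\end{equation}
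Indeed, the contribution of a small ball about $o$ is uniformly small by \eqref{eq:area}. Away from $o$, use the weak continuity in $K$ of the support measure $\Theta_{n-1}(K,\cdot)$, which is the image of $\Hn$ under $x\mapsto(x,\nu_K(x))$; see \cite[Section 4.2]{Sch}.

First take $F=g(v)(x\cdot v)_+^{1-p}$, where $g\ge0$ vanishes exactly on $U_1$. By \eqref{eq:bdry}, the left side of \eqref{eq:conv} is $O(\eps)$. Hence
\begin{equation}\label{eq:cone}
x\cdot\nu_K(x)=0\quad\text{for almost every $x\in\partial K$ with }\nu_K(x)\notin U_1 .
\end{equation}
By Lemma \ref{lem:fat}, for each $i\neq1$ the function $h_K$ therefore vanishes at some point of $U_i$. This gives $x\cdot z_i\le|x|/(2n)$ for all $x\in K$ and $i\ne1$. By \eqref{eq:simplex}, we conclude that $x\cdot z_1\ge|x|/n$ on $K$.

Now let $X$ be a smooth tangent vector field on $\sn$ that equals $z_1-(z_1\cdot v)v$ on $U_0$ and vanishes on the other caps. By \eqref{eq:conv} and \eqref{eq:cone},
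\begin{equation}\label{eq:torque}
T_\eps:=\int_{\partial K_\eps}x\cdot X(\nu_{K_\eps})\,dm_{K_\eps}\longrightarrow\int_{\nu_K^{-1}(U_0)}x\cdot z_1\,dm_K>0 .
\end{equation}

On the other hand, write $h=h_{K_\eps}$, so that $0<h\le1$. By \eqref{eq:grad}, \eqref{eq:bdry}, and integration by parts,
\[
T_\eps=\lambda_\eps\eps\int_{\sn}h^{p-1}\,\nabla h\cdot X\,f_0^k\,dv=-\lambda_\eps\eps\int_{\sn}\phi_p(h)\dv(f_0^kX)\,dv .
\]
We have $|\phi_p(h)|\le Ch^{-\beta}$ and $|\dv(f_0^kX)|\le Cf_0^{k-1}$. H\"older's inequality gives
\[
|T_\eps|\le C(\lambda_\eps\eps)^{1/k}\Big(\lambda_\eps\eps\int_{\sn}h^{p-s}f_0^k\,dv\Big)^{1-1/k}.
\]
By \eqref{eq:bdry} and \eqref{eq:area}, the expression in the large parentheses is at most
\[
\int_{\partial K_\eps}(x\cdot\nu_{K_\eps})^{1-s}\,dm_{K_\eps}\le C\int_{\partial K_\eps}|x|^{1-n+q-s}\,d\Hn\le C .
\]
Thus $T_\eps\to0$, contradicting \eqref{eq:torque}.
\end{proof}

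\begin{lem}\label{lem:pos2}
Suppose $1\le p<q$. For all large $M$, the measure $d\mu=(Mf_0+f_1+\dots+f_n)\,dv$ is not of the form $\Ct_{p,q}(K,\cdot)$ with $K\in\Ko$.
\end{lem}

\begin{proof}
Let $K$ be a solution, of diameter $D$. By Lemma \ref{lem:fat} and \eqref{eq:area}, the set $\nu_K^{-1}(U_1)$ has a subset of area at least $cD^{n-1}$ on which $cD\le|x|\le D$. Since $p\ge1$, \eqref{eq:bdry} gives $\int f_1\,dv\ge cD^{q-p}$. Hence $D\le C$.

Let $\omega(t)$ be the closed cap of geodesic radius $t$ about $z_0$, and let $H(t)=\max_{\omega(t)}h_K$. Fix $a>0$ such that $\omega(2a)$ lies in the interior of $U_0$. For $0<t<t+2d\le2a$ we make two observations.

First, if $\nu_K(x)\in\omega(t+d)$, then $|x|\sin d\le H(t+2d)$. To see this, rotate $\nu_K(x)$ towards $x$, stopping after the angle $d$ or upon reaching $x/|x|$. The resulting vector makes an angle of at most $\pi/2-d$ with $x$.

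Second, choose $v\in\omega(t)$ with $h_K(v)=H(t)$, and a point $H(t)v+y\in K$ with $y\perp v$. Then $h_K(v')\ge H(t)\cos d$ for all $v'$ within distance $d$ of $v$ that satisfy $v'\cdot y\ge0$.

These observations and \eqref{eq:eq} yield
\[
cMd^{n-1}H(t)^p\le\int_{\omega(t+d)}h_K^p\,d\mu\le Cd^{-q}H(t+2d)^q .
\]
With $y_j=\log H(a+2^{-j}a)$ and $\kappa=q/p>1$, it follows that
\[
y_{j+1}\le\kappa y_j+C(j+1)-\tfrac1p\log M\qquad(j\ge0).
\]
Divide by $\kappa^{j+1}$ and sum over $j$. The sequence $y_j$ is bounded because $h_K>0$, so $\kappa^{-j}y_j\to0$. We obtain
\[
0\le y_0+C-\frac{\log M}{q-p}.
\]
Since $y_0\le\log D\le C$, this shows $M\le C$.
\end{proof}

\subsection{The case $q=0$}

Here the equation $\mu=\Ct_{p,0}(K,\cdot)$ reads
\begin{equation}\label{eq:q0}
\int_\eta h_K^p\,d\mu=\sigma(\alpha_K^{-1}(\eta)).
\end{equation}
For almost every $u$, the vector $\alpha_K(u)$ lies in the support of $\mu$ and has positive inner product with $u$. This will let us locate $\alpha_K(u)$ by elimination. Below, $\delta_v$ denotes the unit mass at $v$.

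\begin{lem}\label{lem:zero1}
Theorem \ref{thm:B} holds when $q=0$ and $p\le-1$.
\end{lem}

\begin{proof}
Let the unit vectors $w_1,\dots,w_n$ be the vertices of a regular simplex in $e_n^\perp$, and let $\xi_i=(w_i+e_n)/\sqrt2$. The measure
\[
\mu=\delta_{e_n}+\delta_{-e_n}+\eps(\delta_{\xi_1}+\dots+\delta_{\xi_n})
\]
satisfies the hemisphere condition. Let $K$ be a solution. By \eqref{eq:q0}, $h_K(\pm e_n)\ge c_0:=|\sigma|^{1/p}$. Choose $i$ so that $t=h_K(\xi_i)$ is largest. Since $e_n=\frac{\sqrt2}n\sum_j\xi_j$, we have $t\ge c_0/\sqrt2$.

The set of $u\in\sn$ with $|u-w_i|\le1/(2n)$ and $|u_n|<c_0/(3t)$ has measure at least $c/t$. For such $u$, we have $u\cdot\xi_j<0$ when $j\ne i$, and $u\cdot\xi_i\ge1/3$. Thus $\rho_K(u)\le3t$ and $|\rho_K(u)u_n|<c_0$, which excludes $\alpha_K(u)=\pm e_n$. So $\alpha_K(u)=\xi_i$ almost everywhere on this set. Now \eqref{eq:q0} gives $\eps t^p\ge c/t$, and hence $\eps\ge ct^{-p-1}\ge c$. So there is no solution for small $\eps$.
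\end{proof}

\begin{lem}\label{lem:zero2}
Theorem \ref{thm:B} holds when $q=0$ and $-1<p<0$.
\end{lem}

\begin{proof}
For $0<\eps<1/2$, put
\[
w=\frac{e_2+\dots+e_n}{\sqrt{n-1}},\qquad\gamma(t)=\frac{e_1+tw}{\sqrt{1+t^2}},\qquad f(t)=\frac1{2\sqrt{\eps t}} .
\]
Let $\mu_0$ be the image under $\gamma$ of the probability measure $f\,dt$ on $(0,\eps)$, and let
\[
\mu=\mu_0+\delta_{-e_1}+\eps^{-1}(\delta_{-e_2}+\dots+\delta_{-e_n}).
\]
For $t>0$ all coordinates of $\gamma(t)$ are positive, so $\mu$ satisfies the hemisphere condition. Assume that solutions $K$ exist for arbitrarily small $\eps$. The function $h(t)=h_K(e_1+tw)$ is convex, and on $[0,\eps]$ it is comparable to $h_K(\gamma(t))$. Let $H=\max_{j\ge2}h_K(-e_j)=h_K(-e_k)$, where $k\ge2$.

\emph{Step 1: Three estimates.} If all coordinates of $u$ are positive, then $\alpha_K(u)\in\gamma([0,\eps])$. So $\int_0^\eps h^pf\,dt\ge c$ by \eqref{eq:q0}. Hence there is a constant $A$, independent of $\eps$, such that
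\begin{equation}\label{eq:min}
\min_{[0,\eps]}h\le A .
\end{equation}

If $u_1<-1/2$ and the other coordinates are positive, then $\alpha_K(u)=-e_1$. So $h_K(-e_1)\le C$. A boundary point $x$ with normal $-e_k$ therefore has $|x_1|\le h(0)+C$ and $|x|\ge H$. By \eqref{eq:q0},
\[
\eps^{-1}H^p\le C\min\{1,(h(0)+C)/H\}.
\]
For small $\eps$, the first bound gives $H\ge1$. Since $p>-1$, the second then gives
\begin{equation}\label{eq:h0}
h(0)\ge c/\eps .
\end{equation}

Let $c_1=1/(2\sqrt{n-1})$ and $0<t\le\eps$. Consider the $u\in\sn$ with $0<u_1<c_1t$, $u\cdot w<-c_1$, and $u_j>0$ for $j\ne k$. Looking near $-e_k$, we see that they form a set of measure at least $ct$. For these $u$ we have $u\cdot\gamma(s)<0$ when $s\ge t$, so $\alpha_K(u)\in\{-e_k\}\cup\gamma([0,t])$. Thus
\begin{equation}\label{eq:wedge}
\eps^{-1}H^p+\int_0^th^pf\,ds\ge ct .
\end{equation}

\emph{Step 2: A bound for the slope.} By \eqref{eq:min} and \eqref{eq:h0}, there is a first $t_1\in(0,\eps)$ with $h(t_1)=A+1$. Let $h'$ denote the right derivative. Convexity and \eqref{eq:min} give $h'\le-1$ on $(0,t_1]$. So $\ell=\log|h'|$ is non-negative and non-increasing there.

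Let $0<t\le t_1$, and apply \eqref{eq:wedge} at $t/2$. Since $h^p$ is increasing on $(0,t_1]$, either $H^p\ge c\eps t\ge ct^2$ or $h(t/2)^p\ge ct$. In the first case,
\[
|h'(t)|\le h_K(-w)\le CH\le Ct^{2/p}.
\]
In the second case, convexity gives $|h'(t)|\le2h(t/2)/t\le Ct^{1/p-1}$. In both cases,
\begin{equation}\label{eq:ell}
\ell(t)\le C\log(1/t).
\end{equation}

\emph{Step 3: A differential inequality.} Suppose $\nu_K(x)=\gamma(\tau)$ with $0<\tau<t_1$. Then the affine function $t\mapsto x_1+t\,x\cdot w$ supports $h$ at $\tau$. It has negative slope and vanishes at $x_1/|x\cdot w|$. For a positive, decreasing, convex function, the zero of a supporting line is non-decreasing in the point of contact.

Put $\zeta(t)=t+h(t)/|h'(t)|$, and let $s<t$ be points of differentiability of $h$ in $(0,t_1)$. By the preceding paragraph, $\alpha_K(u)\in\gamma([s,t])$ implies $\zeta(s)\le u_1/|u\cdot w|\le\zeta(t)$. Such $u$ form a set of measure at most $C(\zeta(t)-\zeta(s))$. By \eqref{eq:q0} and differentiation,
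\[
h^pf\le C\zeta'=C\,\frac{hh''}{(h')^2}\qquad\text{almost everywhere on }(0,t_1).
\]
Consequently, almost everywhere on $(0,t_1)$,
\[
(h^p)'=|p|h^{p-1}|h'|\le\frac Cf\,\frac{h''}{|h'|}\le C\sqrt{\eps t}\,(-\ell').
\]
The function $h^p$ is Lipschitz, and $\int_s^{t_1}(-\ell')\,dt\le\ell(s)$. By Fubini's theorem and \eqref{eq:ell},
\[
(A+1)^p-h(0)^p\le C\sqrt\eps\int_0^{t_1}\sqrt t\,(-\ell')\,dt\le C\sqrt\eps\int_0^{t_1}\frac{\ell(s)}{\sqrt s}\,ds\le C\eps\log\frac1\eps .
\]
As $\eps\to0$, the right side tends to $0$. By \eqref{eq:h0}, the left side tends to $(A+1)^p>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $p=q$, the total mass of $\Ct_{q,q}(K,\cdot)$ is $\int(u\cdot\alpha_K(u))^{-q}d\sigma(u)$. This is at most $|\sigma|$ for $q\le0$ and at least $|\sigma|$ for $q\ge0$. So a suitable constant density admits no solution.

If $p<q$, use Lemma \ref{lem:neg} when $q<0$, Lemmas \ref{lem:pos1} and \ref{lem:pos2} when $q>0$, and Lemmas \ref{lem:zero1} and \ref{lem:zero2} when $q=0$.
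\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Alek} A. D. Aleksandrov, Existence and uniqueness of a convex surface with a given integral curvature, C. R. (Doklady) Acad. Sci. URSS 35 (1942), 131--134.

\bibitem{BF} K. J. B\"or\"oczky and F. Fodor, The $L_p$ dual Minkowski problem for $p>1$ and $q>0$, J. Differential Equations 266 (2019), 7980--8033.

\bibitem{BH} K. J. B\"or\"oczky and P. Heged\H{u}s, The cone volume measure of antipodal points, Acta Math. Hungar. 146 (2015), 449--465.

\bibitem{BKMZ} K. J. B\"or\"oczky, \'A. Kov\'acs, S. Mui and G. Zhang, Dual curvature density equation with group symmetry, arXiv:2503.10044.

\bibitem{CL} H. Chen and Q.-R. Li, The $L_p$ dual Minkowski problem and related parabolic flows, J. Funct. Anal. 281 (2021), 109139.

\bibitem{CW} K.-S. Chou and X.-J. Wang, The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry, Adv. Math. 205 (2006), 33--83.

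\bibitem{DLL} S.-Z. Du, Y. Liu and J. Lu, Multiplicity and nonexistence for the $L_p$ dual Minkowski problem, arXiv:2104.07426.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang and G. Zhang, Geometric measures in the dual Brunn-Minkowski theory and their associated Minkowski problems, Acta Math. 216 (2016), 325--388.

\bibitem{HLYZ2} Y. Huang, E. Lutwak, D. Yang and G. Zhang, The $L_p$-Aleksandrov problem for $L_p$-integral curvature, J. Differential Geom. 110 (2018), 1--29.

\bibitem{HZ} Y. Huang and Y. Zhao, On the $L_p$ dual Minkowski problem, Adv. Math. 332 (2018), 57--84.

\bibitem{Hug} D. Hug, E. Lutwak, D. Yang and G. Zhang, On the $L_p$ Minkowski problem for polytopes, Discrete Comput. Geom. 33 (2005), 699--715.

\bibitem{LLL} M. Li, Y. Liu and J. Lu, Existence of solutions to the generalized dual Minkowski problem, arXiv:2404.01962.

\bibitem{LP} F. Lu and Z. Pu, The $L_p$ dual Minkowski problem about $0<p<1$ and $q>0$, Open Math. 19 (2021), doi:10.1515/math-2021-0118.

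\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, $L_p$ dual curvature measures, Adv. Math. 329 (2018), 85--132.

\bibitem{Mui1} S. Mui, On the $L^p$ Aleksandrov problem for negative $p$, Adv. Math. 408 (2022), 108573.

\bibitem{Mui2} S. Mui, On the $L^p$ dual Minkowski problem for $-1<p<0$, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{Sch} R. Schneider, Convex Bodies: The Brunn-Minkowski Theory, 2nd ed., Cambridge University Press, 2014.

\bibitem{Shan} J. Shan, The discrete $L_p$ Minkowski problem for negative $p$, arXiv:2609.01429.

\bibitem{WZ} H. Wang and J. Zhou, Uniqueness and continuity of the solution to $L_p$ dual Minkowski problem, arXiv:2103.13075.

\bibitem{XZ} D. Xi and Z. Zhang, The $L_p$ Brunn-Minkowski inequalities for dual quermassintegrals, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{Zhao} Y. Zhao, The dual Minkowski problem for negative indices, Calc. Var. Partial Differential Equations 56 (2017), Art. 18; arXiv:1703.00524.

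\end{thebibliography}

\end{document}
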